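# Surfaces without 5-secants and Fano blow-ups of the projective fourspace

Claude

*Autonomous unpublished manuscript*

**Contents**

0. Introduction
1. 5-secants and hyperplane sections
2. Numerical invariants
3. Syzygies
4. Linkage and ampleness

## 0 Introduction

The smooth curves in $\mathbf P^3$ whose blow-up is a Fano threefold are known from the classification of Mori and Mukai [MM]. Blanc and Lamy treated the weak Fano case by means of multisecant curves [BL]. For smooth surfaces in $\mathbf P^4$ the corresponding question has been answered in small degree. Wehrheim [We] describes the blow-ups along surfaces of degree at most 8, starting from the list of these surfaces. Such lists are available only up to degree 10.

The question is related to the study of surfaces with few multisecants. Aure classified the surfaces without apparent triple points [Au], and Sierra those whose 4-secants do not sweep out a hypersurface [Si]. For threefolds see [Me]. Surfaces cut out by quartics are closely tied to globally generated vector bundles with $c_1=4$, which are classified in [AnCM].

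Here we determine, with no assumption on the degree, the smooth complex surfaces $S\subset\mathbf P^4$ without 5-secants and those with Fano blow-up. We call a line $L$ a *5-secant* if there is a surjection $\mathcal I_S\to\mathcal O_L(-m)$ with $m\ge5$. For $L\not\subset S$ this means that $L\cap S$ has length at least 5. For $L\subset S$ it means that the normal bundle of $S$, restricted to $L$, has a summand of degree at least 5.

**Theorem.** *Let $X$ be the blow-up of $\mathbf P^4$ along a smooth surface $S$. The following are equivalent:*

*(a) $X$ is Fano;*

*(b) $S$ has no 5-secant;*

*(c) either $\mathcal I_S(4)$ is globally generated, or $S$ is linked $(4,4)$ to a Veronese surface.*

*These surfaces form the 30 irreducible families of the table below. The fourfolds $X$ fall into exactly 30 deformation classes.*

In the table $d$ is the degree, $\pi$ the sectional genus and $\chi=\chi(\mathcal O_S)$. The symbol $(m_1,m_2,\dots;n_1,\dots)$ denotes a resolution $0\to\bigoplus\mathcal O(-n_j)\to\bigoplus\mathcal O(-m_i)\to\mathcal I_S\to0$. The remaining entries are short exact sequences, and $\mathcal G$ is the bundle of (0.3).

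| No. | $d$ | $\pi$ | $\chi$ | resolution | $K_X^4$ |
|---|---|---|---|---|---|
| 1 | 1 | 0 | 1 | $(1,1;2)$ | 512 |
| 2 | 2 | 0 | 1 | $(1,2;3)$ | 431 |
| 3 | 3 | 1 | 1 | $(1,3;4)$ | 376 |
| 4 | 3 | 0 | 1 | $(2,2,2;3,3)$ | 351 |
| 5 | 4 | 3 | 2 | $(1,4;5)$ | 341 |
| 6 | 4 | 1 | 1 | $(2,2;4)$ | 297 |
| 7 | 4 | 0 | 1 | $3\mathcal O\to\Omega^1(2)\to\mathcal I_S(3)$ | 272 |
| 8 | 5 | 2 | 1 | $(2,3,3;4,4)$ | 244 |
| 9 | 5 | 1 | 0 | $5\mathcal O\to\Omega^2(3)\to\mathcal I_S(3)$ | 225 |
| 10 | 6 | 4 | 2 | $(2,3;5)$ | 211 |
| 11 | 6 | 3 | 1 | $(3,3,3,3;4,4,4)$ | 192 |
| 12 | 7 | 6 | 3 | $(2,4,4;5,5)$ | 179 |
| 13 | 7 | 5 | 2 | $(3,3,3;4,5)$ | 160 |
| 14 | 7 | 4 | 1 | $\Omega^2(2)\to\mathcal O(1)\oplus6\mathcal O\to\mathcal I_S(4)$ | 141 |
| 15 | 8 | 9 | 6 | $(2,4;6)$ | 161 |
| 16 | 8 | 7 | 3 | $(3,3,4;5,5)$ | 129 |
| 17 | 8 | 6 | 1 | $\Omega^3(3)\to\mathcal O(1)\oplus4\mathcal O\to\mathcal I_S(4)$ | 116 |
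| 18 | 8 | 6 | 2 | $\Omega^2(2)\oplus\mathcal O(-1)\to8\mathcal O\to\mathcal I_S(4)$ | 110 |
| 19 | 8 | 5 | 0 | $4\mathcal O\to\mathcal G(1)\to\mathcal I_S(4)$ | 97 |
| 20 | 9 | 10 | 6 | $(3,3;6)$ | 112 |
| 21 | 9 | 9 | 4 | $(3,4,4,4;5,5,5)$ | 99 |
| 22 | 9 | 8 | 2 | $\Omega^3(3)\oplus\mathcal O(-1)\to6\mathcal O\to\mathcal I_S(4)$ | 86 |
| 23 | 10 | 12 | 7 | $(3,4,4;5,6)$ | 83 |
| 24 | 10 | 11 | 5 | $(4,4,4,4,4;5,5,5,5)$ | 70 |
| 25 | 11 | 14 | 8 | $(4,4,4,4;5,5,6)$ | 55 |
| 26 | 12 | 19 | 16 | $(3,4;7)$ | 61 |
| 27 | 12 | 17 | 11 | $(4,4,4;6,6)$ | 41 |
| 28 | 12 | 16 | 8 | $\Omega^3(3)\to2\mathcal O(1)\oplus3\mathcal O\to\mathcal I_S(5)$ | 34 |
| 29 | 13 | 21 | 17 | $(4,4,4;5,7)$ | 35 |
| 30 | 16 | 33 | 36 | $(4,4;8)$ | 17 |

The surfaces in the table come from standard constructions (cf. [DES]), and the fourfolds in rows 1–19 appear in [We]. What is new is the completeness of the list and the equivalence of the three conditions for every smooth surface.

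Section 1 derives restrictions on the hyperplane sections and evaluates the multisecant numbers of Le Barz. Section 2 follows the classical method of treating multisecant formulas as diophantine equations (cf. [LB], [Au]). It succeeds here because the 5-secant formula, in suitable variables, prescribes the value of a product. Section 3 finds the resolutions. Section 4 treats the family that is not cut out by quartics and concludes the proof.

**Notation and basic results.** We write $H$ for the hyperplane class and its pullbacks, $K$ for the canonical class of $S$, $\mathcal N$ for its normal bundle, and $E$ for the exceptional divisor. Thus $X=\mathbf P(\mathcal I_S)$ and $-K_X=5H-E$. Adjunction, the double point formula [Ha, App. A] and the Chow ring of the blow-up give

$$H\cdot K=2\pi-2-d,\qquad 2K^2=d^2-10d-5H\cdot K+12\chi,\tag{0.1}$$

$$K_X^4=625-75d+d^2+10H\cdot K-K^2 .$$

We abbreviate arithmetically Cohen–Macaulay to ACM.

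**Adjunction 0.2.** A nondegenerate smooth surface of degree $d\ge7$ is not a scroll, and $K+H$ is globally generated. If $d\ge9$, then $(K+H)^2>0$. See [ADS, Cor. 0.3] and the discussion preceding it.

**Small degree 0.3.** The nondegenerate smooth surfaces of degree at most 6 are those of rows 4 and 6–11 ([Ok], cf. also [DES]). A smooth surface with $(d,\pi,\chi)=(8,5,0)$ has the resolution of row 19. Here $\mathcal G$ is a rank 5 bundle, unique up to a change of coordinates, and $\mathcal G(1)$ is globally generated [ADS, Th. 0.1, Prop. 2.1].

**Genus bounds 0.4.** A smooth connected space curve of degree $d>s(s-1)$ that lies on no surface of degree less than $s$ has genus at most $1+\frac d2\left(\frac ds+s-4\right)$ [GP]. Castelnuovo's bound in $\mathbf P^4$ is $3,5,7,9,12,15$ for $d=7,\dots,12$, so space curves of larger genus are linearly normal. A locally Cohen–Macaulay curve of degree $d$ has arithmetic genus at most $\binom{d-1}2$, with equality only if it is planar.

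**Linkage 0.5.** ([PS]) Let $C,C'\subset\mathbf P^3$ be linked $(a,b)$ in the complete intersection $W$. Then

$$\mathcal I_C/\mathcal I_W\cong\omega_{C'}(4-a-b),\qquad h^1(\mathcal I_C(j))=h^1(\mathcal I_{C'}(a+b-4-j)),$$

$$p_a(C)-p_a(C')=\tfrac12(a+b-4)(\deg C-\deg C').$$

A resolution of one ideal gives a resolution of the other by the dual mapping cone. The same construction applies to surfaces in $\mathbf P^4$.

**Multisecants 0.6.** ([LB], cf. also [DES]) Let $\mathrm{Al}^k$ be the variety of length $k$ subschemes of lines in $\mathbf P^4$. Intersect it with $\mathrm{Hilb}^kS$ inside the smooth variety of curvilinear subschemes of $\mathbf P^4$. The result is a cycle class of dimension $6-k$ on $\mathrm{Al}^k$. Let $N_5$ be its Plücker degree for $k=5$, and $N_6$ its degree for $k=6$. Put

$$\delta=\tbinom{d-1}2-\pi,\qquad t=\tbinom{d-1}3-\pi(d-3)+2\chi-2,\qquad h=\tfrac12\big(\delta(\delta-d+2)-3t\big).$$

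Then

$$\begin{aligned}N_5={}&\tfrac1{24}d(d-3)(d-4)(d^2-15d+2)-\tbinom\delta2(d-4)\\&-\tfrac16\delta(d-2)(d-4)(d-21)+h(d-8)+\delta t-3t(d-3),\\[4pt]
N_6={}&-\tfrac1{144}d(d-4)(d-5)(d^3+30d^2-577d+786)\\&+\delta\Big(2\tbinom d4+2\tbinom d3-45\tbinom d2+148d-317\Big)-\tfrac12\tbinom\delta2(d^2-27d+120)\\&-2\tbinom\delta3+h(\delta-8d+56)+t(9d-3\delta-28)+\tbinom t2 .\end{aligned}$$

**Vector bundles 0.7.** Let $\mathcal K$ be a bundle on $\mathbf P^4$ whose only intermediate cohomology is $H^p(\mathcal K(-p))=\mathbf C$. Then $\mathcal K$ is the sum of $\Omega^p(p)$ and line bundles [Ho].

Suppose that $\operatorname{rk}\mathcal F=\operatorname{rk}\mathcal E+1$ and that $\mathcal E^\vee\otimes\mathcal F$ is globally generated. Then the degeneracy locus of a general map $\mathcal E\to\mathcal F$ is empty or a smooth surface [Kl]. The cokernel is a twist of its ideal sheaf.

## 1 5-secants and hyperplane sections

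In Sections 1–3, $S$ is a smooth surface of degree $d\ge7$ without 5-secants. In particular it is nondegenerate. We write $C\subset\mathbf P^3$ for an arbitrary smooth hyperplane section. Since $\mathcal I_S$ surjects onto $\mathcal I_C=\mathcal I_{C/\mathbf P^3}$, the curve $C$ has no 5-secants either.

**Lemma 1.1.** *If $C$ lies on a quadric, then $(d,\pi)=(7,6)$ or $(8,9)$.*

*Proof.* On a smooth quadric $C$ has type $(a,b)$ with $a,b\le4$. On a cone the rulings are $\lceil d/2\rceil$-secants, and $C$ has the maximal genus for its degree. □

**Lemma 1.2.** *If $C$ lies on an irreducible cubic surface $\Sigma$, then $d\le12$ and $2\pi\ge7d-46$.*

*Proof.* Any curve in $\operatorname{Sing}\Sigma$ is a line. So the strict transform $\Sigma'$ in the blow-up of $\mathbf P^3$ along $C$ has class $3H-E$, and $\omega_{\Sigma'}=\mathcal O(-H)$. On the minimal resolution $\tilde\Sigma$ of the normalization of $\Sigma'$ we have $K_{\tilde\Sigma}=-H-\Delta$, where $\Delta$ is effective and lies over $\operatorname{Sing}\Sigma$.

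Let $A$ be the pullback of $4H-E$ to $\tilde\Sigma$. It is nonnegative on every curve whose image in $\mathbf P^3$ is a point or a line. This includes the components of $\Delta$.

Suppose that $A\cdot R<0$ for an extremal ray $R$ of the closed cone of curves. Since $A+mH$ is nef for large $m$, we have $H\cdot R>0$. We also have $\Delta\cdot R\ge0$, since otherwise $R$ would be spanned by a component of $\Delta$. Hence $K_{\tilde\Sigma}\cdot R<0$.

As $H^2=3$, the surface $\tilde\Sigma$ is not a plane. So $R$ is spanned by a curve $\Gamma$ which is a $(-1)$-curve or a fibre of a $\mathbf P^1$-bundle structure on $\tilde\Sigma$. Then $H\cdot\Gamma\le-K_{\tilde\Sigma}\cdot\Gamma\le2$. On a $\mathbf P^1$-bundle, a divisor of degree 2 on the fibres has self-intersection divisible by 4. Therefore $H\cdot\Gamma=1$ and $\Gamma$ maps to a line, a contradiction.

Thus $A$ is nef. The lemma follows from $A\cdot H=12-d$ and

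$$A^2=(4H-E)^2(3H-E)=46-7d+2\pi .\qquad\square$$

**Lemma 1.3.** *Let $(d,\pi)$ be $(11,14)$, $(12,17)$ or $(12,16)$. Then $C$ is linked $(4,4)$ to a curve $C'$ whose degree and genus $(d',g')$ are $(5,2)$, $(4,1)$ or $(4,0)$ respectively. The curve $C'$ contains no plane curve of degree $d'-1$, and two independent quadrics through $C'$ have no common factor. Moreover $h^0(\mathcal I_{C'}(2))=h^1(\mathcal O_C(2))$.*

*Proof.* By 1.1 and 1.2, $C$ lies on no cubic. By Riemann–Roch it lies on at least two quartics. The invariants of $C'$ and the last equality follow from (0.5).

Suppose that $Y\subset C'$ is a plane curve of degree $d'-1$. The kernel of $\mathcal O_{C'}\to\mathcal O_Y$ is $\mathcal O_L(m)$ for a line $L$, with $m=p_a(Y)-g'-1\ge-1$. Dualizing gives surjections

$$\mathcal I_C\to\omega_{C'}(-4)\to\mathcal O_L(-6-m),$$

so $L$ is a 5-secant.

Now suppose that $C'$ lies on two independent quadrics $xy$ and $xz$. The scheme residual to the plane $x=0$ in $C'$ lies in the line $y=z=0$. Since $C'$ is not planar, it then contains a plane curve of degree $d'-1$, which we have just excluded. □

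**Lemma 1.4.** *We have $N_5=0$, and $N_6$ is the number of $(-1)$-lines on $S$. If $d\ge9$, these lines are disjoint and*

$$(K^2+N_6)(d+N_6)\le(H\cdot K-N_6)^2.\tag{1.5}$$

*Proof.* By (0.2), $S$ contains finitely many lines $L$, all with $L^2<0$. Every aligned subscheme of $S$ of length at least 5 lies on one of them. Hence $N_5=0$.

The contribution of $L$ to $N_6$ is due to Le Barz. We recompute it to show that no further multiplicity occurs. Write $\mathcal N|_L=\mathcal O(a_1)\oplus\mathcal O(a_2)$, where $a_i\le4$ and $a_1+a_2=3-L^2$. At a point $Z$ of $\operatorname{Sym}^6L=\mathbf P^6$ consider the map

$$H^0(\mathcal N_{L/\mathbf P^4})\to H^0(\mathcal N\otimes\mathcal O_Z).$$

Its source is the normal space of $\mathbf P^6$ in $\mathrm{Al}^6$, and its target is the normal space of $\mathrm{Hilb}^6S$. It is injective because $L^2<0$ and $a_i<6$. So $\mathbf P^6$ is a smooth connected component of the intersection scheme, and the cokernels form its excess bundle.

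The source is a trivial bundle on $\mathbf P^6$. The bundle with fibres $H^0(\mathcal O_Z(a_i))$ is an extension of $\mathcal O(-1)^{5-a_i}$ by a trivial bundle. Hence the contribution of $L$ is

$$\binom{10-a_1-a_2}6=\binom{7+L^2}6 .$$

As $-5\le L^2\le-1$, this is 1 for a $(-1)$-line and 0 otherwise.

The $(-1)$-lines are orthogonal to $K+H$. For $d\ge9$ they are therefore disjoint, by (0.2) and the index theorem. Inequality (1.5) is the index theorem on the surface obtained by contracting them. □

## 2 Numerical invariants

**Proposition 2.1.** *Either $(d,\pi)=(10,12)$, or $(d,\pi,\chi)$ occurs in one of the rows 12–30.*

We use the variables

$$e=d-8,\qquad u=\tfrac12(d^2-12d+44)-\pi,\qquad w=(d-5)(\pi-2d+11)-2\chi,$$

and put

$$\mu=\frac{e(e^2-1)(e^2-4)}{24},\qquad\beta=\frac{2e^3+43e-72}{12},$$

$$\gamma=\frac{e^6+184e^4-126e^3-662e^2+72e+792}{144},$$

$$P(u)=\frac{u^3}6-\frac{e^2-2e-10}4\,u^2+\frac{2e^4-4e^3-83e^2+16e+188}{24}\,u .$$

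**Lemma 2.2.** *The polynomials of (0.6) satisfy*

$$N_5=\mu-uw,\qquad N_6+\tfrac52N_5=P(u)+\tfrac12w^2-\beta w+\gamma .$$

*Proof.* Substitute $d=e+8$, $\delta=u+\frac12(9e+30)$ and $t=2u-w+\frac16(e^3+17e+36)$, and expand. □

As a check, these expressions give $N_6=16$ for the quartic Del Pezzo surface and $N_6=25$ for the abelian surface of degree 10. They also reproduce the values in [PR, 0.8].

**Lemma 2.3.** *Either $(d,\pi,\chi)=(8,5,0)$ or $\pi\ge2d-10$. The latter inequality is equivalent to $u\le e^2/2$.*

*Proof.* Assume $j=2d-11-\pi\ge0$. Then $u=\frac12(e^2+2)+j>0$, and $w=\mu/u\ge0$ is an integer. By (0.1) and (0.2),

$$0\le(K+H)^2=\tfrac12e(e+5)-(3e+8)j-3w .$$

If $e\ge6$, this gives $j\le e/4$, hence $u\le\frac23(e^2-4)$. Then $3w\ge\frac3{16}e(e^2-1)>\frac12e(e+5)$, a contradiction. If $e=3$ or $4$ it gives $j=0$, and if $e=5$ it gives $j\le1$. In none of these cases is $\mu/u$ an integer.

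If $-1\le e\le2$, then $w=0$. The inequality leaves $(d,\pi,\chi)=(8,5,0)$, $(9,7,0)$ and $(10,9,0)$. In the last two cases $(K^2,N_6)$ equals $(-12,16)$ and $(-15,15)$ respectively. Contract the $(-1)$-lines, and let $K_0,H_0$ be the images of $K,H$.

For $d=9$ we get $K_0^2=4$, which is impossible when $\chi=0$. For $d=10$ we get $K_0^2=0$, $H_0^2=25$ and $H_0\cdot K_0=-9$. The contracted surface is then a $\mathbf P^1$-bundle over an elliptic curve. If $f$ is its fibre, then $H_0^2=-(H_0\cdot f)(H_0\cdot K_0)$. This is impossible since 9 does not divide 25. □

**Lemma 2.4.** *We have $d\le20$. If $d\ge13$, then $u\ge u_0:=\frac38(e^2-8)$.*

*Proof.* For $d\ge13$ the curve $C$ lies on no cubic. So $\pi\le d^2/8+1$ by (0.4), which says $u\ge u_0$.

Assume $e\ge13$. For real $x\in[u_0,e^2/2]$ put

$$\Phi(x)=P(x)+\tfrac12(\mu/x)^2-\beta\mu/x+\gamma .$$

Then $N_6=\Phi(u)$, so by 1.4 it is enough to show that $\Phi<0$. The inequality $y(\beta-y)\le\beta^2/4$, applied to $y=\mu/x$, gives

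$$\Phi'(x)\le P'(x)+\frac{\beta^2}{4x}.$$

The right hand side is convex in $x$, and we show that it is negative at both endpoints. For $e\ge13$ we have $0<\beta\le0.188\,e^3$ and $u_0\ge0.357\,e^2$. Hence $\beta^2/4x$ is less than $0.0248\,e^4$ at $x=u_0$, and less than $0.0177\,e^4$ at $x=e^2/2$. On the other hand,

$$-P'(u_0)=\frac{13e^4-80e^3+464e^2+896e+1024}{384}\ge\frac{e^4}{384}\Big(13-\frac{80}e+\frac{464}{e^2}\Big)>0.0249\,e^4,$$

$$-P'(e^2/2)=\frac{e^4-8e^3+23e^2-16e-188}{24}\ge\frac{e^4}{24}\Big(1-\frac8e+\frac{20}{e^2}\Big)>0.0209\,e^4 .$$

Here both expressions in parentheses increase for $e\ge13$, so it suffices to evaluate them at 13. Thus $\Phi$ is decreasing.

Next,

$$\frac{\mu}{u_0}=\frac e9\Big(e^2+3+\frac{28}{e^2-8}\Big)$$

lies between $w_0=e(e^2+3)/9$ and $\beta$. Therefore

$$\Phi(u_0)\le P(u_0)+\tfrac12w_0^2-\beta w_0+\gamma=-\frac{43e^6}{82944}+\frac{e^5}{128}+\frac{5e^4}{288}-\frac{7e^3}{12}+\frac{25e^2}{18}+5e .$$

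Call the last polynomial $\Psi(e)$. We have $\Psi(13)<-87$. For $e\ge13$ the derivative of $\Psi(e)/e^4$ is at most

$$-\frac{86e}{82944}+\frac1{128}+\frac7{12e^2}<0 .$$

Hence $\Psi(e)<0$. □

*Proof of Proposition 2.1.* By 2.3 we may assume $\pi\ge2d-10$. By 1.1 and (0.4) we have $\pi\le6,9,10,12,15,19$ for $d=7,\dots,12$.

Let $d\le10$, so that $uw=0$. If $u=0$, then $(d,\pi)=(8,6)$ or $(10,12)$. In the first case $(K+H)^2=6\chi-1\ge0$ and $K^2=6\chi-13\le(H\cdot K)^2/d=\frac12$, so $\chi=1$ or $2$. If $u\neq0$, then $2\chi=(d-5)(\pi-2d+11)$, and every solution is in the table.

Let $11\le d\le20$. The values of $\mu$ are

$$5,\ 30,\ 105,\ 280,\ 630,\ 1260,\ 2310,\ 3960,\ 6435,\ 10010 .$$

For even $d$, the number $u$ is a divisor of $\mu$. For odd $d$, the integer $w$ is even and $2u$ is an odd divisor of $\mu$. We have $u\le e^2/2$. The lower bounds are $u\ge\frac32$ for $d=11$, $u\ge3$ for $d=12$, and $u\ge u_0$ for $d\ge13$.

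The solutions $(d,u)=(14,14),(16,30),(18,36),(18,44)$ give nonintegral $\chi$. The remaining ones are:

| $d$ | $u$ | $w$ | $\pi$ | $\chi$ | $H\cdot K$ | $K^2$ | $N_6$ | conclusion |
|---|---|---|---|---|---|---|---|---|
| 11 | 5/2 | 2 | 14 | 8 | 15 | 16 | 0 | row 25 |
| 12 | 3 | 10 | 19 | 16 | 24 | 48 | 0 | row 26 |
| 12 | 5 | 6 | 17 | 11 | 20 | 28 | 0 | row 27 |
| 12 | 6 | 5 | 16 | 8 | 18 | 15 | 0 | row 28 |
| 13 | 15/2 | 14 | 21 | 17 | 27 | 54 | 0 | row 29 |
| 13 | 21/2 | 10 | 18 | 7 | 21 | 9 | 6 | violates (1.5) |
| 15 | 35/2 | 36 | 27 | 22 | 37 | 77 | 5 | violates (1.5) |
| 15 | 45/2 | 28 | 22 | 1 | 27 | −24 | 44 | violates (1.5) |
| 16 | 21 | 60 | 33 | 36 | 48 | 144 | 0 | row 30 |
| 16 | 28 | 45 | 26 | 5 | 34 | −7 | 24 | violates (1.5) |
| 17 | 55/2 | 84 | 37 | 42 | 55 | 174 | 8 | violates (1.5) |
| 17 | 77/2 | 60 | 26 | −12 | 33 | −95 | 0 | $(K+H)^2<0$ |
| 18 | 40 | 99 | 36 | 22 | 52 | 74 | −75 | $N_6<0$ |
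| 18 | 45 | 88 | 31 | −5 | 42 | −63 | −182 | $N_6<0$ |
| 19 | 99/2 | 130 | 39 | 19 | 57 | 57 | −285 | $N_6<0$ |
| 19 | 117/2 | 110 | 30 | −34 | 39 | −216 | −700 | $N_6<0$ |
| 20 | 55 | 182 | 47 | 44 | 72 | 184 | −296 | $N_6<0$ |
| 20 | 65 | 154 | 37 | −17 | 52 | −132 | −1280 | $N_6<0$ |
| 20 | 70 | 143 | 32 | −49 | 42 | −299 | −1716 | $N_6<0$ |

This proves the proposition. □

## 3 Syzygies

The modules $M=H^1_*(\mathcal I_S)$ and $N=H^2_*(\mathcal I_S)=H^1_*(\mathcal O_S)$ have finite length. If the linear form $x$ defines $C$, there is an exact sequence

$$0\to M/xM\to H^1_*(\mathcal I_C)\to(0:_Nx)(-1)\to0.\tag{3.1}$$

In particular, if one section $C$ is ACM, then $S$ is ACM with the same Betti numbers.

**Proposition 3.2.** *If $(d,\pi)$ is not one of $(7,4)$, $(8,5)$, $(8,6)$, $(9,8)$, $(12,16)$, then $S$ is ACM with the resolution given in the table.*

*Proof.* We begin with ten cases in which $C$ is linked $(a,b)$ to a complete intersection or to the empty curve.

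| $(d,\pi)$ | $(a,b)$ | linked curve |
|---|---|---|
| $(8,9),(9,10),(12,19),(16,33)$ | $(2,4),(3,3),(3,4),(4,4)$ | empty |
| $(7,6),(8,7)$ | $(2,4),(3,3)$ | line |
| $(7,5),(10,12)$ | $(3,3),(3,4)$ | plane conic |
| $(13,21)$ | $(4,4)$ | plane cubic |
| $(12,17)$ | $(4,4)$ | complete intersection $(2,2)$ |

In each case 1.1 and 1.2 show that $C$ lies on no surface of degree less than $a$. Since $ad\ge2\pi-2$, Riemann–Roch gives a surface of degree $a$ through $C$, and one of degree $b$ not containing it. In the first four lines, the degree and genus identify the linked curve by (0.4). In the last line $h^1(\mathcal O_C(2))=h^0(\mathcal O_C(2))-8\ge2$, and 1.3 applies. The resolutions follow from the mapping cone.

The three remaining curves are linearly normal by (0.4), and they lie on no quadric.

*The case $(9,9)$.* Here $\mathcal O_C(2)$ is nonspecial with 10 sections, so $h^1(\mathcal I_C(2))=0$. Two cubics through $C$ would force $\pi=10$. Since $h^0(\mathcal O_C(3))=19$, there is exactly one cubic and $h^1(\mathcal I_C(3))=0$. Hence $\mathcal I_C$ is 4-regular and $C$ is ACM, with the resolution of row 21.

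*The case $(10,11)$.* Here $K^2=5$. We claim that $\mathcal O_C(2)$ is nonspecial for general $C$. Otherwise $K-H$ is trivial on the general member of a Lefschetz pencil.

All members of this pencil are integral. Indeed, a reducible member would be $A+B$ with $A\cdot B=1$, and the index theorem gives $(\deg A-1)(\deg B-1)\le1$. One component would then be a line with self-intersection 0, contrary to (0.2).

After blowing up the base points, $K-H$ is therefore a pullback from $\mathbf P^1$. It has degree zero on the exceptional sections, so $K=H$. This contradicts $K^2=5$ and proves the claim.

It follows that $h^1(\mathcal I_C(2))=0$. By 1.2 there is no cubic through $C$, so $h^1(\mathcal I_C(3))=0$. Again $\mathcal I_C$ is 4-regular and $C$ is ACM, which gives row 24.

*The case $(11,14)$.* The curve $C'$ of 1.3 has degree 5, so it lies on at most one quadric. Since $10\le h^0(\mathcal O_C(2))=9+h^0(\mathcal I_{C'}(2))$, it lies on exactly one, and $h^1(\mathcal I_C(2))=0$. There is no cubic through $C$, so $h^1(\mathcal I_C(3))=0$.

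A general plane section $Z$ of $C$ thus has Hilbert function $1,3,6,10,11,\dots$. Hence $H^1(\mathcal I_Z(j))=0$ for $j\ge4$, and $C$ is ACM. Then $C'$ is ACM with $h$-vector $(1,2,2)$, so its resolution is $(2,3,3;4,4)$. The mapping cone gives row 25. □

**Lemma 3.3.** *If $(d,\pi)$ is $(7,4)$, $(8,6)$ or $(9,8)$, then $H^1_*(\mathcal I_C)=\mathbf C(-2)$ for every smooth hyperplane section $C$. If $(d,\pi)=(12,16)$, then $H^1_*(\mathcal I_C)=\mathbf C(-3)$.*

*Proof.* In all four cases $C$ is linearly normal and lies on no quadric.

In the first three cases $\mathcal O_C(2)$ is nonspecial with 11 sections. By regularity it suffices to prove $h^1(\mathcal I_C(3))=0$.

- The curve $(7,4)$ is linked $(3,3)$ to a curve $C'$ of degree 2 and genus $-1$. The sheaf $\mathcal O_{C'}$ is an extension of the structure sheaves of two lines. So $h^1(\mathcal I_C(3))=h^0(\mathcal O_{C'}(-1))=0$.
- For $(8,6)$ we have $\chi(\mathcal I_C(3))=1$. Two cubics would link $C$ to a line and force $\pi=7$.
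- For $(9,8)$ we have $\chi(\mathcal I_C(3))=0$, and by 1.2 there is no cubic.

Now let $(d,\pi)=(12,16)$, and take $C'$ as in 1.3. It has genus 0, so it is not a complete intersection of quadrics and lies on at most one quadric. Since $h^0(\mathcal O_C(2))=9+h^0(\mathcal I_{C'}(2))$, we get $h^1(\mathcal I_C(2))=0$. The bundle $\mathcal O_C(3)$ is nonspecial with 21 sections, so $h^1(\mathcal I_C(3))=1$.

Finally $h^1(\mathcal I_C(4))=h^0(\mathcal O_{C'})-1=h^0(\omega_{C'})$. A nonzero section of $\omega_{C'}$ would give an injection $\mathcal O_Y\to\omega_Y$ for some subcurve $Y\subset C'$. Then $\chi(\mathcal O_Y)\le0$, so $Y\ne C'$ and $Y$ is a plane cubic by (0.4). This contradicts 1.3. Hence $\mathcal I_C$ is 5-regular. □

The next proof tests a multiplication map on the hyperplanes through a point, as in [PR, Lemma 1.4].

**Lemma 3.4.** *Suppose that $H^1_*(\mathcal I_C)=\mathbf C(-j)$ for every smooth hyperplane section. Then either $M=\mathbf C(-j)$ and $N=0$, or $M=0$ and $N=\mathbf C(1-j)$.*

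*Proof.* By (3.1) exactly one of $M$ and $N$ is nonzero. Suppose it is $M$. For each $x$ defining a smooth section, $M$ is a cyclic $\mathbf C[x]$-module generated in degree $j$. So $\dim M_j=1$ and $\dim M_{j+1}\le1$.

The linear forms annihilating $M_j$ therefore include all those vanishing at some point of $\mathbf P^4$. By Bertini one of them defines a smooth section. Hence $M_{j+1}=0$ and $M=\mathbf C(-j)$. If $N\ne0$, apply the same argument to its graded dual. □

**Proposition 3.5.** *In the cases of Lemma 3.3, $S$ has the resolution given in the table.*

*Proof.* In the first three cases $H\cdot K<d$, so $h^2(\mathcal O_S(1))=0$. By 3.4, $\mathcal I_S$ is 4-regular and $\dim N_1=5-\chi(\mathcal O_S(1))$.

For $(12,16,8)$ we have $h^2(\mathcal O_S(2))=0$ and $\chi(\mathcal O_S(2))=14<15$. So $N_2\ne0$, and $\mathcal I_S$ is 5-regular.

Riemann–Roch now counts the minimal generators of the ideal:

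| $(d,\pi,\chi)$ | nonzero module | generators |
|---|---|---|
| $(7,4,1)$ | $M=\mathbf C(-2)$ | 1 cubic, 6 quartics |
| $(8,6,1)$ | $N=\mathbf C(-1)$ | 1 cubic, 4 quartics |
| $(8,6,2)$ | $M=\mathbf C(-2)$ | 8 quartics |
| $(9,8,2)$ | $N=\mathbf C(-1)$ | 6 quartics |
| $(12,16,8)$ | $N=\mathbf C(-2)$ | 2 quartics, 3 quintics |

The sheaf of syzygies of these generators is locally free, with $H^1_*=0$, $H^2_*=M$ and $H^3_*=N$. By (0.7) it is the sum of a twist of $\Omega^2$ or $\Omega^3$ and of line bundles. Its rank leaves room for at most one line bundle, whose degree is fixed by the first Chern class. This gives rows 14, 17, 18, 22 and 28. □

## 4 Linkage and ampleness

Consider a smooth surface with the resolution of row 28,

$$0\to\Omega^3(3)\to2\mathcal O(1)\oplus3\mathcal O\to\mathcal I_S(5)\to0 .$$

The dual of $\Omega^3(3)$ is $\Omega^1(2)$, whose sections are the skew forms on $\mathbf C^5$. Such a section vanishes exactly on the projectivized kernel of the form. The component $\Omega^3(3)\to3\mathcal O$ therefore gives skew forms $\omega_\lambda$, depending linearly on $\lambda\in\operatorname{Hom}(3\mathcal O,\mathcal O)$.

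**Proposition 4.1.** *If $\omega_\lambda$ has rank at most 2 for some $\lambda\ne0$, then $S$ has a 5-secant. Otherwise $X$ is Fano and $S$ is linked $(4,4)$ to a Veronese surface.*

*Proof.* In the first case $\omega_\lambda$ vanishes on a plane $\Pi$. The map $(0,\lambda)$ induces a surjection $\mathcal I_S(5)\to\mathcal O_\Pi$, so every line in $\Pi$ is a 5-secant.

Assume now that $\omega_\lambda$ has rank 4 for all $\lambda\neq0$. The resolution embeds $X$ in $\mathbf P(2\mathcal O(1)\oplus3\mathcal O)$, and $-K_X$ is the restriction of the tautological quotient. So $-K_X$ is globally generated and relatively ample over $\mathbf P^4$.

If it is not ample, it is trivial on an integral curve $\Gamma$ with $H\cdot\Gamma>0$. On $\Gamma$ the tautological quotient map kills $2\mathcal O(1)$ and is given by a constant $\lambda\ne0$. Then $\omega_\lambda$ vanishes along the image of $\Gamma$. But a form of rank 4 vanishes at only one point. Hence $X$ is Fano.

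The two quartics through $S$ are irreducible, since $S$ lies on no cubic. They link $S$ to a surface $T$, and the mapping cone gives

$$0\to3\mathcal O\to\Omega^1(2)\to\mathcal I_T(3)\to0 ,$$

where the first map is given by the forms $\omega_\lambda$. Thus $T$ is the image of the morphism $\mathbf P^2\to\mathbf P^4$, $\lambda\mapsto\ker\omega_\lambda$. This morphism is defined by the five Pfaffians, which are quadrics, so it is finite. Its fibres are defined by linear equations in $\lambda$, so they are reduced points. It is therefore an embedding, and $T$ is a Veronese surface. □

**4.2. Construction of the families.** Every row of the table has the form $0\to\mathcal E\to\mathcal F\to\mathcal I_S(k)\to0$ with $\mathcal E^\vee\otimes\mathcal F$ globally generated. By (0.7) a general map defines a smooth surface, whose invariants are read from the resolution.

The maps that define smooth surfaces form an open subset of $\operatorname{Hom}(\mathcal E,\mathcal F)$. So each row is an irreducible family, where in row 19 we also let $\mathrm{PGL}_5$ act. In row 28 we keep the open subset on which all $\omega_\lambda$ with $\lambda\ne0$ have rank 4. It is nonempty, because the forms of rank 2 have codimension 3 in $\mathbf P^9$.

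*Proof of the Theorem.* (a) implies (b). A surjection $\mathcal I_S\to\mathcal O_L(-m)$ lifts $L$ to a curve on $X$ of anticanonical degree $5-m$.

(c) implies (b). It suffices that quartics generate $\mathcal I_S(4)$ at the general point of each line $L$, since every quotient $\mathcal O_L(4-m)$ then has a nonzero section. This is clear in the first case of (c). It holds in the second because a Veronese surface contains no line.

(b) implies (a) and (c). A degenerate surface without 5-secants has degree at most 4. Together with (0.3), 2.1, 3.2 and 3.5, this shows that $S$ has one of the thirty resolutions. For row 28 apply 4.1. In every other row the resolution shows that $\mathcal I_S(4)$ is globally generated, so $-K_X=H+(4H-E)$ is ample.

By 4.2 each row gives one nonempty irreducible family of Fano fourfolds. The thirty values of $K_X^4$ are distinct, so no two of these families are deformation equivalent. □

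**Remark 4.3.** In row 28 the curve $S\cap T$ has class $3H-K_T$ on $T$, so the conics of $T$ are 9-secants of $S$. This is the only family of Fano blow-ups on which $4H-E$ is not nef.

## References

[ADS] Abo, H., Decker, W., Sasakura, N.: An elliptic conic bundle in $\mathbf P^4$ arising from a stable rank-3 vector bundle. Math. Z. **229**, 725–741 (1998).

[AnCM] Anghel, C., Coandă, I., Manolache, N.: Globally generated vector bundles with small $c_1$ on projective spaces. Mem. Amer. Math. Soc. **253**, no. 1209 (2018).

[Au] Aure, A.: The smooth surfaces in $\mathbf P^4$ without apparent triple points. Duke Math. J. **57**, 423–430 (1988).

[BL] Blanc, J., Lamy, S.: Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links. Proc. London Math. Soc. **105**, 1047–1075 (2012).

[DES] Decker, W., Ein, L., Schreyer, F.-O.: Construction of surfaces in $\mathbf P^4$. J. Algebraic Geom. **2**, 185–237 (1993).

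[GP] Gruson, L., Peskine, Ch.: Genre des courbes de l'espace projectif. LNM **687**, 31–59 (1978).

[Ha] Hartshorne, R.: Algebraic geometry. Springer (1977).

[Ho] Horrocks, G.: Vector bundles on the punctured spectrum of a local ring. Proc. London Math. Soc. **14**, 689–713 (1964).

[Kl] Kleiman, S.: Geometry on Grassmannians and applications to splitting bundles and smoothing cycles. Publ. Math. IHES **36** (1969).

[LB] Le Barz, P.: Formules pour les multisécantes des surfaces. C. R. Acad. Sci. Paris **292**, 797–799 (1981).

Le Barz, P.: Quelques formules multisécantes pour les surfaces. LNM **1436**, 151–188 (1990).

[Me] Mezzetti, E.: On quadrisecant lines of threefolds in $\mathbf P^5$. Le Matematiche **55** (2000).

[MM] Mori, S., Mukai, S.: Classification of Fano 3-folds with $B_2\ge2$. Manuscripta Math. **36**, 147–162 (1981).

[Ok] Okonek, Ch.: Moduli reflexiver Garben und Flächen von kleinem Grad in $\mathbf P^4$. Math. Z. **184**, 549–572 (1983).

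[PS] Peskine, Ch., Szpiro, L.: Liaison des variétés algébriques I. Invent. Math. **26**, 271–302 (1974).

[PR] Popescu, S., Ranestad, K.: Surfaces of degree 10 in the projective fourspace via linear systems and linkage. J. Algebraic Geom. **5**, 13–76 (1996).

[Si] Sierra, J. C.: Surfaces in $\mathbf P^4$ whose 4-secant lines do not sweep out a hypersurface. C. R. Math. **351**, 623–625 (2013).

[We] Wehrheim, H.: Sarkisov links coming from blowups of $\mathbf P^4$ along smooth surfaces of low degree. arXiv:2612.08447 (2026).
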